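\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand*{\eps}{\varepsilon}
\newcommand*{\gam}{\gamma}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\cU}{\mathcal{U}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\BIS}{\#{}BIS}
\DeclareMathOperator{\vol}{vol}

\title{A sharp threshold for approximating the Potts model\\ on small-set expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ferromagnetic Potts model is known to be tractable on small-set expanders at very low temperatures. We locate the temperature at which tractability ends. Suppose that sets of at most $n/k$ vertices expand at least as well as they do in the $d$-regular tree, where $d\ge3$, and that the number of colors $q$ exceeds an absolute constant. For every $\beta$ above the order--disorder threshold $\beta_o(q,d)$ we approximate the partition function in randomized time $2^{O(k)}\mathrm{poly}(n/\eps)$, with no bound on the degrees. For fixed $k$ and bounded degree we give an FPTAS. Below $\beta_o(q,d)$ the problem is \BIS-hard, even when the expansion is arbitrarily close to that of the tree. For every $q$, our algorithms apply to graphs of minimum degree $\delta$ once $\beta\ge C\log q/(\lambda_k\delta)$, where $\lambda_k$ is the $k$th normalized Laplacian eigenvalue and $C$ is an absolute constant.
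\end{abstract}

\section{Introduction}

The $q$-color ferromagnetic Potts model on a graph $G=(V,E)$ at inverse temperature $\beta>0$ has partition function
\[ Z_G(\beta)=\sum_{\sigma:V\to[q]}e^{\beta m_G(\sigma)}, \]
where $m_G(\sigma)$ is the number of monochromatic edges. For $q\ge3$, approximating $Z_G(\beta)$ is at least as hard as \BIS, the problem of approximately counting independent sets in bipartite graphs~\cite{GJ}. This remains true on graphs of maximum degree $d\ge 3$ whenever $\beta$ exceeds the \emph{order--disorder threshold}~\cite{GSVY}
\[ \beta_o(q,d)=\log\frac{q-2}{(q-1)^{1-2/d}-1}. \]

Expansion makes low temperatures tractable. Jenssen, Keevash and Perkins~\cite{JKP} gave an FPTAS on graphs of edge expansion $\alpha$ and maximum degree $\Delta$ when $\beta\ge(4+2\log(q\Delta))/\alpha$. Carlson, Davies and Kolla~\cite{CDK} went on to small-set expanders, in which weakly connected parts can take different dominant colors. For a graph with degrees between $\delta$ and $\Delta$, their main theorem assumes that sets of volume at most $\Delta\vol(V)/(\delta k)$ have conductance at least $Ck^6\sqrt{\lambda_{k-1}}$, and that
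\begin{equation}\label{eq:cdk}
\beta\ge Ck^6\cdot\frac{4+2\log(q\Delta)}{\lambda_k^2\,\delta}.
\end{equation}
For fixed $q$ and $\Delta$ it gives a deterministic algorithm with running time polynomial in $n$, $1/\eps$ and $2^k$. Narang~\cite{Nar} recently obtained a randomized algorithm with running time $2^{O(k)}\mathrm{poly}(n/\eps)$ on all graphs with $\lambda_k\ge\eta$, for each fixed $\beta$ above some $\beta_0(q,\eta)$.

These results work far from any phase transition. Closer to one there is a further obstacle: a large region of the graph may be disordered, and its entropy then nearly pays for its bichromatic edges. We compare the two exactly. For large $q$ this shows that $\beta_o$ is the computational threshold on small-set expanders, with the expansion in the role of the degree and with the low-temperature side being the easy one.

\subsection{Preliminaries}

Graphs have no loops but may have parallel edges. We write $n=|V|$ and $|G|=n+|E|$. For $S\subset V$, let $E(S)$ be the set of edges inside $S$, let $e(S)=|E(S)|$, let $\partial S$ be the set of edges with exactly one end in $S$, and let $\vol(S)=2e(S)+|\partial S|$. A set is \emph{connected} if it is nonempty and induces a connected graph. The \emph{clusters} of $A\subset E$ are the vertex sets of the components of $(V,A)$. The normalized Laplacian has eigenvalues $0=\lambda_1\le\dots\le\lambda_n$.

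For real $d>2$, a nonempty set $S$ is \emph{$d$-expanding} if
\[ |\partial S|\ge(d-2)|S|+2. \]
Finite connected sets in the $d$-regular tree satisfy this with equality. We call $G$ a \emph{$(k,d)$-expander} if among any $k$ disjoint connected sets at least one is $d$-expanding. The main example is a small-set expander, in which every nonempty set of size at most $n/k$ is $d$-expanding.

A number $\hat z$ is a \emph{relative $\eps$-approximation} to $z$ if $e^{-\eps}\le z/\hat z\le e^\eps$; we always take $0<\eps<1$. An FPTAS computes one deterministically in time polynomial in $|G|$ and $1/\eps$, and an FPRAS does so with probability at least $3/4$. Running times count arithmetic operations on real numbers.

\subsection{Our results}

\begin{theorem}\label{thm:main}
Let $d>2$ and $q_*>2$ be real numbers with $(q_*-1)^{1-2/d}\ge729$, let $2\le q\le q_*$ be an integer, and let
\[ \beta>\beta_o(q_*,d). \]
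There is a randomized algorithm that, given $k$, $\eps$ and a $(k,d)$-expander $G$, outputs a relative $\eps$-approximation to $Z_G(\beta)$ with probability at least $3/4$ in time $(2^k|G|/\eps)^{O(1)}$.
\end{theorem}

\noindent
If $d\ge3$ and $q>729^3$ we may take $q_*=q$. The parameter $q_*$ is there to cover smaller $q$ too. The condition on $\beta$ involves neither $k$ nor the degrees, and we have an FPRAS for $k=O(\log n)$.

\begin{theorem}\label{thm:det}
In the setting of Theorem~\ref{thm:main}, suppose that $(q_*-1)^{1-2/d}\ge e^{300}$. Then for all fixed $k$ and $\Delta$ there is an FPTAS for $Z_G(\beta)$ on $(k,d)$-expanders of maximum degree at most $\Delta$.
\end{theorem}

\noindent
We have not optimized the constants $729$ and $e^{300}$. The threshold, however, cannot be lowered unless \BIS{} has an FPRAS.

\begin{theorem}\label{thm:hard}
Let $q\ge3$ and $d\ge3$ be integers, let $0<\beta<\beta_o(q,d)$, and let $2<d'<d$. There are constants $k$ and $\Delta$ with the following property. If $Z_G(\beta)$ has an FPRAS on simple graphs of maximum degree at most $\Delta$ in which every nonempty set of size at most $n/k$ is $d'$-expanding, then \BIS{} has an FPRAS.
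\end{theorem}

\noindent
To see that the results match, fix integers with $(q-1)^{1-2/d}>729$, fix $\beta\ne\beta_o(q,d)$, and take $d'<d$ close enough to $d$. By continuity of $\beta_o$, the problem on $(k,d')$-expanders has an FPRAS for every fixed $k$ if $\beta>\beta_o(q,d)$, and is \BIS-hard for some fixed $k$ if $\beta<\beta_o(q,d)$.

For the usual notions of expansion the threshold is the mean-field critical point
\[ \Lambda(q):=\lim_{d\to\infty}d\,\beta_o(q,d)=\frac{2(q-1)}{q-2}\log(q-1). \]

\begin{corollary}\label{cor:alpha}
Fix $q\ge2$ and $\eta>0$, and let $q_*=\max\{q,731\}$. Let $\alpha>0$, and suppose that among any $k$ disjoint nonempty vertex sets of $G$ one has $|\partial S|\ge\alpha|S|$. If
\[ \beta\ge(1+\eta)\Lambda(q_*)/\alpha, \]
then the conclusion of Theorem~\ref{thm:main} holds, with an exponent depending only on $q$ and $\eta$. In particular, it holds for every graph with minimum degree $\delta\ge1$ and $\lambda_k>0$ when
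\begin{equation}\label{eq:spectral}
\beta\ge\frac{2(1+\eta)\Lambda(q_*)}{\lambda_k\,\delta}.
\end{equation}
With $q_*=\max\{q,e^{301}\}$ there is an FPTAS for fixed $k$, $\alpha$, $\beta$ and bounded degree.
\end{corollary}

\begin{proof}
We may assume $\alpha\ge1/n$, since a set with nonempty boundary has $|\partial S|\ge|S|/n$. Let $d_0=d_0(q,\eta)$ be large. Replace every edge by $j=\lceil d_0/\alpha\rceil$ parallel edges and $\beta$ by $\beta/j$. This preserves the partition function and gives a $(k,d)$-expander with $d=j\alpha\ge d_0$, because $d|S|\ge(d-2)|S|+2$. The new inverse temperature is at least $(1+\eta)\Lambda(q_*)/d>\beta_o(q_*,d)$, so Theorems~\ref{thm:main} and~\ref{thm:det} apply. The exponent in Theorem~\ref{thm:main} depends only on $q$ and an upper bound for the number $\theta$ in~\eqref{eq:params}, and here $\theta\le(q_*-1)^{-\eta/2}$ for large $d_0$. Finally, among any $k$ disjoint nonempty sets one has $|\partial S|\ge\lambda_k\vol(S)/2$ by~\cite{LOT}, so we may take $\alpha=\lambda_k\delta/2$.
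\end{proof}

The right side of~\eqref{eq:spectral} is $O(\log q/(\lambda_k\delta))$. Compared with~\eqref{eq:cdk}, this removes the factor $k^6$, one power of $\lambda_k$, the term $\log\Delta$, and the hypothesis involving $\lambda_{k-1}$. When $k$ grows with $n$ our algorithm is randomized, unlike that of~\cite{CDK}. Compared with~\cite{Nar}, the hypothesis on $G$ is weaker and the bound on $\beta$ decreases with the minimum degree. For $q\ge731$ the constant $\Lambda(q)$ in the first bound of the corollary is optimal, by Theorem~\ref{thm:hard} with $d$ large, $d'=d-1$ and $\alpha=d-3$.

\subsection{Technical overview}

We use the random-cluster representation, in which every cluster has weight $q$. Fewer than $k$ clusters fail to expand. If we give those weight $1$, the total changes by a factor of at most $q^k$, which can be recovered by sampling. So the randomized algorithm never has to find the pseudo-ground states of~\cite{CDK}.

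For the expanding clusters we write $q=1+(q-1)$ and call a cluster \emph{marked} if it takes the second term. The key step, Lemma~\ref{lem:key}, regroups the marked clusters into clusters $\gam$ of a weaker percolation, each with a weight $\rho(\gam)\le\theta^{|\gam|}$. Here $\theta<1$ precisely when $\beta>\beta_o$, and the bound holds even if $\gam$ does not expand. This rules out large disordered regions. The remaining marked clusters form a polymer model, which we control by comparison with percolation. As we never count connected sets in this estimate, the degree plays no role.

To derandomize, we split $G$ along $O(\log(n/\eps))$ edges into pieces that typically contain at most one giant cluster each. The factor that we sampled is then determined near those edges. For hardness, we attach a hard instance to a much larger random regular graph. Below $\beta_o$ that graph is disordered, so it supplies expansion without influencing the hard instance.

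\subsection{Related work}

Low-temperature algorithms based on polymer models originate in~\cite{HPR,JKP}, and our Markov chain is the polymer dynamics of~\cite{CGG}. Marking clusters at random goes back to Chayes and Machta~\cite{CM}. The change of variables in Lemma~\ref{lem:key} comes from the rank-two approximation of Bencs, Borb\'enyi and Csikv\'ari~\cite{BBC}, which replaces the model on a locally tree-like graph by an Ising model in a field; see also~\cite{CH}. Our addition is an exact representation on graphs with arbitrarily many short cycles, in which expansion pays for the cycles. The exploration in Lemma~\ref{lem:rel} is standard in percolation (cf.~\cite{BS}), as is the sprinkling in Section~\ref{sec:det} (cf.~\cite{ABS}).

More is known for regular graphs that expand globally. Helmuth, Jenssen and Perkins~\cite{HJP} treat all temperatures under strong expansion when $q$ is large in terms of the degree $\Delta$. Carlson et al.~\cite{CDF} reach $(1+o(1))\beta_o(q,\Delta)$ under weak expansion when $\Delta$ is large and $q\ge\Delta^c$. Galanis and \v{S}tefankovi\v{c}~\cite{GS} treat random regular graphs for all $q>2$ and all temperatures. These results are incomparable with ours, and Theorem~\ref{thm:hard} shows that all-temperature algorithms should not be expected without regularity. For general instances of \BIS{} and related problems, Liu and Yin~\cite{LY} give subexponential-time algorithms.

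\subsection{Further questions}

We expect the threshold to be $\beta_o(q,d)$ for every $q\ge3$, but we have not proved this. Theorem~\ref{thm:hard} and Lemma~\ref{lem:key} hold for all such $q$, and the proof of Theorem~\ref{thm:main} needs large $q_*$ only to make the polymer weights small. It would also be interesting to make Theorem~\ref{thm:det} run in time $2^{O(k)}\mathrm{poly}(n/\eps)$. Polynomial dependence on $k$ in Theorem~\ref{thm:main} would give an FPRAS for \BIS, since every graph is an $(n+1,d)$-expander.

\subsection{Organization}

Sections~\ref{sec:rand}, \ref{sec:det} and~\ref{sec:hard} prove Theorems~\ref{thm:main}, \ref{thm:det} and~\ref{thm:hard} respectively.

\section{Approximating the partition function}\label{sec:rand}

\subsection{Two percolation estimates}

\emph{Percolation of intensity $b$} keeps each edge independently with probability $1-e^{-b}$. We write $\PP_b$ and $\EE_b$ for its law and expectation. Intensities add under independent unions. Let $R_b(H)$ be the probability that percolation on $H$ has a single cluster.

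\begin{lemma}\label{lem:rel}
If $H$ has $t$ vertices and $b\ge b_0>0$, then
\[ R_b(H)\le\Big(\frac{1-e^{-b}}{1-e^{-b_0}}\Big)^{t-1}R_{b_0}(H)\le(b/b_0)^{t-1}R_{b_0}(H). \]
\end{lemma}

\begin{proof}
Explore the cluster of a fixed vertex, always querying the first unqueried edge that leaves the set reached so far. A run that reaches every vertex finds exactly $t-1$ present edges and some number $j$ of absent ones, so it has probability $(1-e^{-b})^{t-1}e^{-bj}$. Compare the two intensities run by run. The second inequality holds because $1-e^{-b}$ is concave.
\end{proof}

Now fix a graph $H$, a nonempty set $T\subset V(H)$, and intensities $b'\ge b$. Let $\cP$ be a partition of a set $P\supset T$ into connected sets. Write $m(\cP)$ for the number of edges of $H$ that leave at least one member of $\cP$. Form $H_\cP$ from $H[P]$ by contracting each member, identifying the members that meet $T$, and deleting loops. Define
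\begin{align*}
Q(\cP)&=\PP_b(\text{every member of $\cP$ is a cluster})\cdot R_{b'}(H_\cP),\\
\pi_T(P)&=\PP_{b/3}(\text{$P$ is the union of the clusters that meet $T$}).
\end{align*}
Note that $\sum_P\pi_T(P)=1$.

\begin{lemma}\label{lem:glue}
For every $P\supset T$ and real $\mu$, the sum of $Q(\cP)$ over the partitions $\cP$ of $P$ with $m(\cP)\ge\mu$ is at most
\[ (6b'/b)^{|P|}\,e^{-2b\mu/3}\,\pi_T(P). \]
\end{lemma}

\begin{proof}
Let $b_0=b/6$ and $m=m(\cP)$. We have $Q(\cP)=e^{-bm}R_{b'}(H_\cP)\prod_{S\in\cP}R_b(H[S])$. Since $m\ge\mu$ and $m\ge|\partial P|$, Lemma~\ref{lem:rel} gives
\[ Q(\cP)\le(6b'/b)^{|P|}e^{-2b\mu/3}\cdot\Big(e^{-b_0m}\prod_{S\in\cP}R_{b_0}(H[S])\Big)\Big(e^{-b_0|\partial P|}R_{b_0}(H_\cP)\Big). \]
Take independent percolations $\omega,\omega'$ of intensity $b_0$. The product of the last two factors is the probability that the members of $\cP$ are clusters of $\omega$ and that $P$ is the union of the clusters of $\omega\cup\omega'$ meeting $T$. These events are disjoint for different $\cP$.
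\end{proof}

\subsection{An auxiliary percolation}

From now on $G$ is a $(k,d)$-expander and the parameters are as in Theorem~\ref{thm:main}. Put
\begin{equation}\label{eq:params}
w=e^\beta-1,\quad r=q_*-1,\quad g=\sqrt{\frac{1+w}{1+w/r}},\quad b=\beta-\log g,\quad\theta=\frac r{g^d},\quad h=d-2.
\end{equation}
Rearranging shows that $\beta>\beta_o(q_*,d)$ is equivalent to $\theta<1$. Also $e^b=g(1+w/r)\ge g>1$, so
\begin{equation}\label{eq:bh}
0<\beta-b\le b\qquad\text{and}\qquad e^{bh}\ge g^{d-2}>r^{1-2/d}.
\end{equation}

Call a connected set \emph{good} if it is $d$-expanding in $G$, and \emph{bad} otherwise. A family of disjoint bad sets has fewer than $k$ members. Fix a set $X\subset V$, which will be empty in the proof of Theorem~\ref{thm:main}, and call a set \emph{markable} if it is good and disjoint from $X$. Let $u(A)$ be the number of clusters of $A\subset E$ that are not markable, so $u(A)<k+|X|$.

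The Fortuin--Kasteleyn identity~\cite{Gri} states that $Z_G(\beta)=\sum_{A\subset E}w^{|A|}q^{c(A)}$, where $c(A)$ is the number of clusters. Consider pairs $(A,U)$ in which $U$ is a union of markable clusters of $A$, called the \emph{marked} clusters. Give such a pair weight $w^{|A|}(q-1)^j$, where $j$ is the number of marked clusters. Let $Z^*$ be the total weight and $\nu$ the corresponding probability measure. Summing over $U$ first gives
\begin{equation}\label{eq:Zstar}
Z_G(\beta)=Z^*\,\EE_\nu\,q^{u(A)}.
\end{equation}
Under $\nu$, given $A$, the markable clusters are marked independently with probability $1-1/q$.

For a nonempty set $S$ let $\Phi_z(S)=\sum z^{|F|}$, summed over $F\subset E(S)$ with $(S,F)$ connected. Thus $\Phi_z(S)=(1+z)^{e(S)}R_{\log(1+z)}(G[S])$. For connected $\gam$ define
\begin{equation}\label{eq:Theta}
\Theta(\gam)=g^{-\vol(\gam)}\sum_{(A,B)}(gw)^{|A|}(g-1)^{|B|}(q-1)^{c(\gam,A)},\qquad
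\rho(\gam)=\frac{\Theta(\gam)}{\Phi_{e^b-1}(\gam)}.
\end{equation}
The sum is over disjoint $A,B\subset E(\gam)$ such that $(\gam,A\cup B)$ is connected and all $c(\gam,A)$ components of $(\gam,A)$ are markable. In particular $\rho(\gam)=0$ if $\gam$ meets $X$.

Let $\nu'$ be the probability measure on pairs $(F,\cU)$, where $F\subset E$ and $\cU$ is a set of clusters of $F$, that is proportional to $\PP_b(F)\prod_{\gam\in\cU}\rho(\gam)$. From such a pair we build $(A,U)$ as follows. Let $U=\bigcup\cU$. For each $\gam\in\cU$ choose $(A_\gam,B_\gam)$ with probability proportional to its term in~\eqref{eq:Theta}. Take an independent percolation $F^+$ of intensity $\beta-b$, and let
\begin{equation}\label{eq:build}
A=\big((F\cup F^+)\cap E(V\setminus U)\big)\cup\bigcup_{\gam\in\cU}A_\gam.
\end{equation}

\begin{lemma}\label{lem:key}
The pair $(A,U)$ built from $\nu'$ has law $\nu$, and
\[ Z^*=e^{\beta|E|}\,\EE_b\prod_{\gam\text{ a cluster}}\big(1+\rho(\gam)\big). \]
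Moreover, $0\le\rho(\gam)\le\theta^{|\gam|}$ for every connected set $\gam$, good or bad.
\end{lemma}

\begin{proof}
Fix $U$ and a set $A_0\subset E(U)$ such that $(U,A_0)$ has $j$ components, all markable. Put $t=e(U)+|\partial U|$. Choosing $\cU$ with union $U$, together with pairs $(A_\gam,B_\gam)$ satisfying $\bigcup A_\gam=A_0$, is the same as choosing an arbitrary $B\subset E(U)\setminus A_0$. Under $\PP_b$, the members of $\cU$ are all clusters with probability $e^{-bt}\prod_{\gam\in\cU}\Phi_{e^b-1}(\gam)$. Before normalization, the outcome $(U,A_0)$ therefore has weight
\[ e^{-bt}g^{-\vol(U)}(gw)^{|A_0|}(q-1)^jg^{e(U)-|A_0|}=e^{-\beta t}w^{|A_0|}(q-1)^j. \]
This is $e^{-\beta|E|}$ times the contribution to $Z^*$ from the pairs $(A,U)$ with $A\cap E(U)=A_0$. Under both laws, the rest of $A$ is a percolation of intensity $\beta$ on $E(V\setminus U)$. This proves the first two claims.

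To bound $\rho$, group the terms of~\eqref{eq:Theta} by the partition $\cP$ of $\gam$ into components of $A$. Let $D(\cP)=\sum(g-1)^{|B'|}$, summed over the sets $B'$ of edges between different members that connect all the members. Summing out the edges of $B$ inside members gives
\[ \Theta(\gam)=\sum_{\cP\text{ markable}}D(\cP)\prod_{S\in\cP}(q-1)\,g^{-\vol(S)}\,g^{e(S)}\Phi_w(S). \]
Since $e^b-1=gw/r+(g-1)$, the same grouping gives
\[ \Phi_{e^b-1}(\gam)=\sum_{\cP}D(\cP)\prod_{S\in\cP}g^{e(S)}\Phi_{w/r}(S), \]
where now $\cP$ runs over all partitions of $\gam$ into connected sets. The edge probabilities $w/(1+w)$ and $(w/r)/(1+w/r)$ have ratio $r/g^2$. So for a markable set $S$, Lemma~\ref{lem:rel} yields
\[ (q-1)g^{-\vol(S)}\frac{\Phi_w(S)}{\Phi_{w/r}(S)}\le r\,g^{-\vol(S)}g^{2e(S)}\Big(\frac r{g^2}\Big)^{|S|-1}=\frac{r^{|S|}}{g^{|\partial S|+2|S|-2}}\le\theta^{|S|}. \]
The last inequality is exactly the condition that $S$ is $d$-expanding. Comparing the two sums term by term finishes the proof.
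\end{proof}

\subsection{Dealing with the good clusters}

Let $\nu_0$ be $\nu'$ conditioned on every member of $\cU$ being good. Its normalizing constant is
\[ \Xi=\EE_b\prod_{\gam\text{ a good cluster}}\big(1+\rho(\gam)\big). \]
A \emph{polymer} is a connected set $P$, and its weight is
\[ W(P)=\sum_{\cP}Q(\cP)\prod_{\gam\in\cP}\rho(\gam). \]
Here $\cP$ runs over the partitions of $P$ into good sets, and $Q$ is taken with $H=G$, $b'=b$ and $T$ a single vertex of $P$. For $V'\subset V$, the \emph{polymer model on $V'$} gives each family of disjoint polymers inside $V'$ the product of their weights. Let $\Xi(V')$ be its partition function. Write $\pi(P)=\PP_{b/3}(P\text{ is a cluster})$ and $\kappa=6e^{-bh/3}$. By~\eqref{eq:bh} we have $\kappa\le6\cdot729^{-1/3}=2/3$.

\begin{lemma}\label{lem:poly}
The following hold.
\begin{enumerate}
\item[(i)] We have $\Xi=\Xi(V)$. The measure $\nu_0$ can be coupled with the polymer model on $V$ so that $U$ is the union of the polymers and each member of $\cU$ lies in one polymer.
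\item[(ii)] Every polymer has $W(P)\le\kappa^{|P|}\pi(P)$.
\item[(iii)] For $I\subset V$, the polymers meeting $I$ have total size at least $s$ with probability at most $2^{|I|}\kappa^s$.
\item[(iv)] The numbers $\rho(P)$, $W(P)$ and $\pi(P)$ can be computed in time $2^{O(|P|)}\mathrm{poly}(|G|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $\cU$ be a family of disjoint good sets with $j$ edges between different members. Its members are all clusters with probability $e^{bj}\prod_{\gam\in\cU}R_b(G[\gam])e^{-b|\partial\gam|}$. Expand $e^{bj}=\sum(e^b-1)^{|B'|}$ over subsets $B'$ of those $j$ edges, and merge the members that $B'$ joins. The weight factorizes over the merged sets, and the total weight of a merged set $P$ is $W(P)$.

For (ii), a partition of $P$ into good sets has $m(\cP)\ge h|P|/2$. Apply Lemma~\ref{lem:glue} and $\rho\le1$.

For (iii), a given family of polymers is present with probability at most the product of its weights. By (ii), the probability in question is at most $\kappa^s\prod_{v\in I}\big(1+\sum_{P\ni v}\pi(P)\big)=2^{|I|}\kappa^s$.

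For (iv), say that a set function $f$ with $f(\emptyset)=1$ has \emph{connected part} $f^c$ if $f(S)$ is the sum, over the partitions of $S$, of the product of $f^c$ over the parts. For any $v\in S$ we have $f(S)=\sum_{v\in S'\subset S}f^c(S')f(S\setminus S')$. So on the subsets of $P$, either function can be computed from the other in $O(3^{|P|})$ steps. Now $\Phi_z$ is the connected part of $(1+z)^{e(S)}$, which also gives $\pi$. If $f_1^c$ is $(q-1)\Phi_w$ restricted to markable sets, then $\Theta$ is the connected part of $g^{e(S)-\vol(S)}f_1(S)$. If $f_2^c$ is $\Theta$ restricted to good sets, then $W$ is the connected part of $e^{-b(e(S)+|\partial S|)}f_2(S)$.
\end{proof}

\begin{lemma}\label{lem:chain}
Restrict the polymer model on $V$ to polymers of size at most $L$. In time $2^{O(L)}\mathrm{poly}(|G|/\xi)$ we can sample from it within total variation distance $\xi$, and we can find a relative $\xi$-approximation to its partition function with probability at least $9/10$.
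\end{lemma}

\begin{proof}
For $V'\subset V$ we run the polymer dynamics of~\cite{CGG}, using percolation to propose polymers. Pick $v\in V$ uniformly. With probability $1/2$, delete the polymer containing $v$, if there is one. Otherwise sample the cluster $P$ of $v$ under $\PP_{b/3}$. If $P\subset V'$, $|P|\le L$ and $P$ avoids the current polymers, add $P$ with probability $W(P)/\pi(P)\le1$. An eligible polymer is added with probability $|P|W(P)/2n$ and a present one is deleted with probability $|P|/2n$, so the chain is reversible for the restricted model on $V'$.

Couple two copies that differ by one polymer $P$, using the same random choices. They merge with probability at least $|P|/2n$. Their symmetric difference grows, by one, with probability at most
\[ \frac1{2n}\sum_{v\in P}\sum_{P'\ni v}|P'|W(P')\le\frac{|P|}{2n}\max_{t\in\mathbb N}t\kappa^t\le\frac89\cdot\frac{|P|}{2n}. \]
By path coupling~\cite{BD}, the chain is within $\xi$ of stationarity after $O(n\log(n/\xi))$ steps.

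The ratio of the partition functions on $V'-v$ and on $V'$ is the probability that $v$ is uncovered, which is at least $1-\kappa\ge1/3$. The partition function on $V$ is the reciprocal of a product of $n$ such ratios, and we estimate each by sampling.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to deal with the bad clusters. Take $X=\emptyset$ and generate a random number $J$ as follows.
\begin{enumerate}
\item Sample the polymer model on $V$, and let $U_0$ be the union of the polymers.
\item Sample percolation of intensity $b$ on $G-U_0$, and let $\gam_1,\dots,\gam_j$ be its bad clusters.
\item Form $U$ from $U_0$ by adding each $\gam_i$ independently with probability $\rho(\gam_i)/(1+\rho(\gam_i))$.
\item Sample percolation of intensity $\beta$ on $G-U$, and let $u$ be its number of bad clusters.
\item Output $J=q^u\prod_{i\le j}(1+\rho(\gam_i))$.
\end{enumerate}
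By Lemma~\ref{lem:poly}(i), the first two steps sample $U_0$ and $F\cap E(V\setminus U_0)$ under $\nu_0$. Step 3 and the product in step 5 together sum over the ways of adding bad clusters to $\cU$, each with its weight $\rho$. Hence Lemma~\ref{lem:key} and~\eqref{eq:Zstar} give
\[ Z_G(\beta)=e^{\beta|E|}\,\Xi\cdot\EE J. \]
Since $j<k$ and $u<k$, we have $1\le J\le(2q)^k$.

Let $\xi=\eps(2q)^{-k}/100$, and choose $L=O(k+\log(n/\eps))$ with $k\theta^L+2n\kappa^L\le\xi$. By Lemma~\ref{lem:poly}(iii), discarding the polymers larger than $L$ changes $\Xi$ by a factor in $[1-\xi,1]$ and changes the law of $U_0$ by at most $\xi$. By Lemma~\ref{lem:key}, replacing $\rho(\gam_i)$ by $0$ whenever $|\gam_i|>L$ changes $\EE J$ by at most $k\theta^L(2q)^k\le\eps/100$.

After these changes, Lemmas~\ref{lem:poly}(iv) and~\ref{lem:chain} let us estimate $\Xi$ and sample $J$, each with error $\xi$, in time $2^{O(L)}\mathrm{poly}(|G|/\xi)$. By Chebyshev's inequality, the mean of $O((2q)^{2k}/\eps^2)$ samples is within $\eps/4$ of $\EE J\ge1$ with probability at least $9/10$. The total time is $(2^k|G|/\eps)^{O(1)}$, where the exponent depends only on $q$ and $\theta$. \qed

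\section{Derandomization by partitioning}\label{sec:det}

We now assume the hypotheses of Theorem~\ref{thm:det}, so that $bh\ge300$ by~\eqref{eq:bh}. Let $C\ge2+2/h$ be a large integer, to be fixed at the end. Implicit constants may depend on $k,\Delta,q,q_*,d,\beta$, but they depend on $C$ only where a subscript says so. We use the standard fact that a vertex lies in at most $(e\Delta)^t$ connected sets of size $t$, and that these can be listed in time $e^{O(t)}$ (see e.g.~\cite{JKP}).

\subsection{Finding the partition}

Let $X\subset V$, and let $D\subset E$ contain every edge that meets $X$. Put
\[ G'=(V\setminus X,E\setminus D),\qquad\ell=\lceil\log(3n/\eps)\rceil+|X|+|D|,\qquad s=C^2\ell. \]
The vertex sets of the components of $G'$ are called \emph{pieces}.

\begin{lemma}\label{lem:part}
In time $(2n/\eps)^{O_C(1)}$ we can find $X$ and $D$ with $\ell=O_C(\log(3n/\eps))$ such that
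\begin{enumerate}
\item[(a)] every connected set of $G$ that avoids $X$ and has at most $s$ vertices is good, and
\item[(b)] no two disjoint sets of size $s$ that are connected in $G'$ and lie in the same piece can be separated by deleting at most $C\ell$ edges of $G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $X=D=\emptyset$, and update $\ell$ and $s$ after each of the following steps. If (a) fails, add a violating set to $X$ and its incident edges to $D$. The added sets are bad and disjoint, so this happens fewer than $k$ times.

If (b) fails, add to $D$ a minimum cut between the two sets. By minimality it splits their piece into exactly two pieces. Each has at least $s$ vertices and at most $(C+1)\ell\le hs$ boundary edges in $G$, so each is bad. The number of bad pieces has increased, so there are fewer than $k$ such steps in a row.

Thus there are at most $k^2$ steps, and each multiplies $\ell$ by $O_C(1)$. We test (a) and (b) by listing the connected sets of size at most $s$ and computing minimum cuts.
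\end{proof}

We apply Section~\ref{sec:rand} with this $X$. By (a), a bad set with $\rho(\gam)>0$ has more than $s$ vertices. Since $F$ has fewer than $k$ bad clusters,
\begin{equation}\label{eq:nobad}
\nu'(\cU\text{ has a bad member})\le k\theta^s.
\end{equation}
With Lemma~\ref{lem:poly} this gives, for every $I'\subset V$,
\begin{equation}\label{eq:tail}
\nu'(\text{the members of $\cU$ meeting $I'$ have total size at least }s)\le k\theta^s+2^{|I'|}\kappa^s.
\end{equation}
By~\eqref{eq:build}, every marked cluster of $A$ lies in a member of $\cU$. So the same bound holds for the marked clusters under $\nu$.

\subsection{Typical configurations}

Let $I$ consist of $X$ and the ends of the edges in $D$, so $|I|\le2\ell$. The \emph{$G'$-clusters} of $A$ are the clusters of $A\setminus D$ in $G'$. Such a cluster is a \emph{giant} if it has more than $s$ vertices. Call $A$ \emph{typical} if
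\begin{enumerate}
\item[(T1)] no markable cluster of $A$ has more than $s$ vertices,
\item[(T2)] the non-giant $G'$-clusters meeting $I$ have total size at most $s$, and
\item[(T3)] each piece with more than $s$ vertices contains exactly one giant.
\end{enumerate}

\begin{lemma}\label{lem:typ}
Under $\nu$, the set $A$ is typical except with probability $e^{O(\ell)-\Omega(C\ell)}$.
\end{lemma}

\begin{proof}
Call a probability of this order \emph{negligible}, and note that $n\le e^\ell$. A markable cluster is marked with probability at least $1/2$. So~\eqref{eq:tail}, applied to each single vertex, handles (T1).

Condition (T2) depends only on $A\setminus D$. Deleting an edge changes the probability of $A$ by a bounded factor, so at the cost of a factor $e^{O(\ell)}$ we may intersect its failure with the event $A\cap D=\emptyset$. On that event the non-giant $G'$-clusters are clusters of $A$, and they are markable by (a). Those meeting $I$ are all marked with probability at least $2^{-|I|}$, so~\eqref{eq:tail} handles (T2).

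For (T3) we compare $F$ with independent percolation. Under $\nu'$ the law of $F$ is proportional to $\PP_b(F)\prod_\gam(1+\rho(\gam))$, where $0\le\rho\le1$. Given all other edges, the odds that an edge is in $F$ therefore lie between $(e^b-1)/4\ge e^{b/4}-1$ and $2(e^b-1)\le e^{2b}-1$. Also $F^+$ has intensity at most $b$. Revealing $F$ edge by edge, we obtain a coupling with independent percolations $\omega_1,\omega_2,\omega_3$ of intensities $b/8$, $b/8$ and $23b/8$ such that
\[ \omega_1\cup\omega_2\subset F\subset F\cup F^+\subset\omega_1\cup\omega_2\cup\omega_3. \]
Restrict these three percolations to $G'$. A \emph{core} is a cluster of $\omega_1$ that is bad in $G$. There are fewer than $k$ cores, and by (a) each has more than $s$ vertices. Consider three events.
\begin{enumerate}
\item[$E_1$:] Every set of more than $s$ vertices that is a piece, or is connected in $\omega_1\cup\omega_2\cup\omega_3$, meets a core.
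\item[$E_2$:] Cores in the same piece lie in the same cluster of $\omega_1\cup\omega_2$.
\item[$E_3$:] No member of $\cU$ has more than $s$ vertices.
\end{enumerate}
Together they imply (T3). Indeed, on $E_3$ every cluster of $F$ or of $A$ with more than $s$ vertices lies outside $U$, where $F\subset A\subset F\cup F^+$. So by $E_2$ the cores of a piece lie in one giant. By $E_1$, every giant and every piece with more than $s$ vertices meets a core. By~\eqref{eq:tail}, $E_3$ fails with negligible probability.

\smallskip\noindent\emph{The event $E_1$.} If $E_1$ fails, there is a family $\cP$ of good clusters of $\omega_1$ whose union $P$ has more than $s$ vertices, such that $P$ is a piece or $\omega_2\cup\omega_3$ connects the members of $\cP$. In $G'$ we have $m(\cP)\ge h|P|/2-\ell$. Apply Lemma~\ref{lem:glue} with intensities $b/8$ and $3b$, taking $T$ to be the piece in the first case and a single vertex in the second. Summing over $T$ and $P$, the probability is at most
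\[ 2n\,e^{b\ell/12}\big(144e^{-bh/24}\big)^s\le e^{O(\ell)}2^{-s}. \]

\smallskip\noindent\emph{The event $E_2$.} Condition on $\omega_1$. If $E_2$ fails, the cores of some piece split into two nonempty groups, with unions $T$ and $T'$, that $\omega_2$ does not join. There are at most $2^k$ splits, so we may fix one.

Partition the piece into $Y\supset T$ and $Y'\supset T'$ with as few crossing edges of $G'$ as possible. By (b) there are more than $C\ell$ crossing edges, so they contain a matching $M$ with $|M|\ge C\ell/(2\Delta)$. Let $H=G'[Y]\cup G'[Y']$. Call a cluster of $\omega_2$ in $H$ \emph{lost} if it avoids $T\cup T'$ and has at most $s$ vertices. On $E_1$, every cluster avoiding $T\cup T'$ is lost.

A lost cluster is good by (a). Moving it to the other side cannot shrink the cut, so at least half of its boundary in $G'$ lies in $H$. A family $\cP$ of lost clusters with union $P$ therefore has $m(\cP)\ge h|P|/4-\ell$ in $H$. Apply Lemma~\ref{lem:glue} with both intensities $b/8$ and with any $j$ given vertices as the root set. They all lie in lost clusters with probability at most
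\[ e^{b\ell/12}\big(6e^{-bh/48}\big)^j\le e^{O(\ell)}64^{-j}. \]
So the probability that at least $|M|/2$ edges of $M$ have an end in a lost cluster is at most $e^{O(\ell)}4^{|M|}64^{-|M|/2}=e^{O(\ell)}2^{-|M|}$. Otherwise, on $E_1$, at least $|M|/2$ edges of $M$ have one end joined to $T$ and the other joined to $T'$ by $\omega_2$ within $H$. The edges of $M$ are independent of those of $H$. Hence the probability that there are so many such edges and none is in $\omega_2$ is at most $e^{-b|M|/16}$. Thus $E_1\setminus E_2$ has negligible probability.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}}

\emph{A local formula.} Let $A$ be typical. A cluster of $A$ that meets $X$ or contains a giant is not markable, by definition and (T1). Any other cluster is a single non-giant $G'$-cluster or a union of such clusters meeting $I$. It has at most $s$ vertices by (T2), so it is markable by (a). Thus $u(A)$ counts the clusters that meet $X$ or contain a giant.

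Let $\cF(A)$ be the family of non-giant $G'$-clusters meeting $I$. By (T3), a vertex of $I\setminus X$ not covered by $\cF(A)$ lies in the unique giant of its piece. Form a graph with a node for each vertex of $X$, each piece with more than $s$ vertices, and each member of $\cF(A)$, and with edges given by $A\cap D$. Then $u(A)$ is the number of its components that contain a node of one of the first two kinds. Write this number as $u(A\cap D,\cF(A))$, and let $u(\cdot,\cdot)=0$ on arguments for which the construction is undefined. Pieces with more than $s$ vertices are bad, so always $u(\cdot,\cdot)\le k+\ell$.

For arbitrary $A$ define
\[ f(A)=\sum_{\cF\subset\cF'}(-1)^{|\cF'\setminus\cF|}\,q^{u(A\cap D,\cF)}\,\mathbf 1[\text{every member of $\cF'$ is a $G'$-cluster of }A]. \]
Here $\cF'$ runs over the families of disjoint connected sets of $G'$ that each meet $I$ and have total size at most $s$. For typical $A$ the indicator is $1$ exactly when $\cF'\subset\cF(A)$, so $f(A)=q^{u(A)}$ by inclusion--exclusion. For every $A$ we have $|f(A)|\le3^{|I|}q^{k+\ell}=e^{O(\ell)}$ and $q^{u(A)}=e^{O(\ell)}$.

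Extend $\nu_0$ to a law on $A$ by~\eqref{eq:build}. By Lemma~\ref{lem:typ} and~\eqref{eq:nobad} we can fix $C$ so large that
\[ \big|\EE_\nu q^{u(A)}-\EE_{\nu_0}f\big|\le\eps/10\qquad\text{and}\qquad1-\eps/10\le e^{\beta|E|}\Xi/Z^*\le1. \]
By~\eqref{eq:Zstar} and $q^{u(A)}\ge1$, it now suffices to approximate $\Xi$ with relative error $\eps/10$ and $\EE_{\nu_0}f$ with additive error $\eps/10$.

\smallskip\noindent\emph{Approximating $\Xi(V')$.} For $v\in V'$ the ratio $p(V',v)=\Xi(V'-v)/\Xi(V')$ lies in $[1-\kappa,1]$ and satisfies
\[ p(V',v)=\Big(1+\sum_{v\in P\subset V'}W(P)\frac{\Xi(V'\setminus P)}{\Xi(V'-v)}\Big)^{-1}. \]
The fraction on the right is a product of $|P|-1$ ratios of the same form. We evaluate the recursion with budget $j$ by omitting the polymers with $|P|>j$ and giving the recursive calls for $P$ budget $j-|P|$. As $\kappa\le1/4$, we have $\sum_{P\ni v}|P|2^{|P|}W(P)\le1$, so by induction the error is at most $2^{-j}$. The time is $e^{O(j)}\mathrm{poly}(n)$. Multiplying ratios gives an FPTAS for every $\Xi(V')$.

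\smallskip\noindent\emph{Approximating $\EE_{\nu_0}f$.} The function $f$ has $e^{O(s)}$ terms, each of size $e^{O(\ell)}$. Each term depends only on $A\cap E(I')$ for some set $I'$ of $O(s)$ vertices. It is enough to find the law of $A\cap E(I')$ within total variation distance $e^{-C's}$, for a large constant $C'$.

A family of disjoint polymers meeting $I'$, with union $P$, is the full family of polymers meeting $I'$ with probability equal to the product of its weights times $\Xi(V\setminus(P\cup I'))/\Xi(V)$. By Lemma~\ref{lem:poly}(iii) we may restrict to the $e^{O(s)}$ families with $|P|=O(s)$. Given the family, the edges inside $I'\setminus P$ form a percolation of intensity $\beta$, and the edges leaving a polymer are absent. The restrictions of $A$ to the polymers are independent of these edges and of each other. Their laws are found in time $e^{O(s)}$ by listing the terms of $W$ and of~\eqref{eq:Theta}. The whole computation takes time $e^{O(s)}\mathrm{poly}(n)$, which is polynomial in $n/\eps$ by Lemma~\ref{lem:part}. \qed

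\section{Hardness below the threshold}\label{sec:hard}

Let $q,d,d',\beta$ be as in Theorem~\ref{thm:hard}. Put $w=e^\beta-1$, $\eta=(d-d')/4$ and $R=\lceil1/\eta\rceil+2$.

\begin{lemma}\label{lem:bulk}
There is $\zeta>0$ such that for even $n$ we can generate, in expected polynomial time, a $d$-regular graph $\Gamma$ on $n$ vertices with girth greater than $R$ that has the following properties with probability $1-o(1)$.
\begin{enumerate}
\item[(i)] Every set $S$ of size at most $\zeta n$ has $|\partial S|\ge(d-2-\eta)|S|$.
\item[(ii)] In the Potts model on $\Gamma$, some color is used more than $n/q+n^{2/3}$ times with probability at most $n^{O(1)}e^{-n^{1/6}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sample from the pairing model until the girth exceeds $R$. Each trial succeeds with probability bounded away from zero~\cite{Bol}, so it suffices to prove (i) and (ii) in the pairing model. Property (i) is~\cite[Theorem 4.16]{HLW}.

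For (ii), let $Z^x$ be the contribution to the partition function from colorings with frequency vector $x$, and let $x_0$ be the uniform vector. Stirling's formula gives $\EE Z^x\le n^{O(1)}e^{n\Psi_1(x)}$, where $\Psi_1$ is the first-moment exponent of~\cite[Section 4]{GSVY}. By the phase diagram in~\cite[Theorem 3]{GSVY}, at every $\beta'$ slightly below $\beta_o(q,d)$ the unique global maximum of $\Psi_1$ is at $x_0$, and the Hessian there is negative definite. Fix such a $\beta'>\beta$, and let $w'=e^{\beta'}-1$. Then $\Psi_1(x)\le\Psi_1(x_0)-c\|x-x_0\|^2$ for some $c>0$.

We have $e^{n\Psi_1(x_0)}=q^n(1+w'/q)^{dn/2}\le Z_\Gamma(\beta')$, by the Fortuin--Kasteleyn identity and $c(A)\ge n-|A|$. So by Markov's inequality, with probability $1-o(1)$ every $x$ has Gibbs probability at most $n^{O(1)}e^{-cn\|x-x_0\|^2}$ at $\beta'$. If $n_1$ is the number of vertices of color $1$, it follows that
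\[ \EE\exp\big((n_1-n/q)/\sqrt n\big)\le n^{O(1)} \]
at $\beta'$. For $t>0$, $\EE e^{tn_1}$ is the random-cluster expectation of $\prod_S\big(1+(e^{t|S|}-1)/q\big)$, where the product is over the clusters. This product is an increasing function of the edge set, and the random-cluster measure is stochastically increasing in $\beta$~\cite{Gri}. Hence the displayed bound also holds at $\beta$, and Markov's inequality gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Choose $\Delta_0\ge3$ with $\beta>\beta_o(q,\Delta_0)$. By~\cite[Theorem 1]{GSVY}, approximating $Z_H(\beta)$ on graphs $H$ of maximum degree $\Delta_0$ is \BIS-hard. Let $H$ have $N$ vertices. Take $\Gamma$ from Lemma~\ref{lem:bulk}, where $n$ is the least even integer above $(C_0N/\eps)^7$ and $C_0$ is a large constant. Assume that (i) and (ii) hold. Choose $dN$ \emph{terminals} in $\Gamma$ independently and uniformly. Form $G$ from $\Gamma$ and $H$ by joining each vertex of $H$ to its own $d$ terminals. With probability $1-O(N^2/n)$ the terminals are at pairwise distance greater than $2R$ in $\Gamma$.

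\smallskip\noindent\emph{Expansion.} Suppose that the terminals are this far apart. Then $G$ is simple and has maximum degree at most $\Delta:=\Delta_0+d$. Let $K$ be a connected set of $\Gamma$ with at most $\zeta n$ vertices, and let $j_K$ be the number of terminals in $K$. If $|K|\le R$, then $K$ induces a tree, so $|\partial_\Gamma K|=(d-2)|K|+2$; also $j_K\le1$. If $|K|>R$, then each terminal in $K$ has at least $R$ vertices of $K$ within distance $R$. So $j_K\le\eta|K|$, and
\[ |\partial_\Gamma K|-j_K\ge(d-2-2\eta)|K|\ge(d'-2)|K|+2. \]
In both cases $K$ is $d'$-expanding in $\Gamma$, and $|\partial_\Gamma K|-j_K\ge(d'-2)|K|$.

Now let $S\subset V(G)$ have $1\le|S|\le\zeta n$, and let $S_H=S\cap V(H)$. If $S_H$ is empty then $S$ is $d'$-expanding. Otherwise, summing over the components $K$ of $S\setminus S_H$ in $\Gamma$,
\[ |\partial_GS|\ge d|S_H|+\sum_K\big(|\partial_\Gamma K|-j_K\big)\ge(d'-2)|S|+2. \]
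Thus both $G$ and $\Gamma$ belong to the class in the theorem, with $k=\lceil2/\zeta\rceil$.

\smallskip\noindent\emph{The partition function.} Let
\[ \varrho=\frac{Z_G(\beta)}{Z_\Gamma(\beta)\,Z_H(\beta)\,(1+w/q)^{dN}}. \]
Adding an edge multiplies the partition function by $1+wp$, where $p$ is the probability that its ends agree. In a ferromagnetic Potts model $p\ge1/q$, so $\varrho\ge1$ always. On the other hand, $Z_G(\beta)/(Z_\Gamma(\beta)Z_H(\beta))$ is the expectation of $\prod(1+w\mathbf 1[\text{the ends agree}])$ under independent Potts colorings of $\Gamma$ and $H$, where the product is over the $dN$ new edges. Averaging over the terminals first and using (ii), we get
\[ \EE\varrho\le(1+wn^{-1/3})^{dN}+e^{\beta dN}n^{O(1)}e^{-n^{1/6}}\le1+\eps/100 \]
for large $C_0$. By Markov's inequality for $\varrho-1$, we have $1\le\varrho\le1+\eps/3$ with probability at least $0.97$.

Run the supposed FPRAS on $G$ and on $\Gamma$ with accuracy $\eps/3$ and failure probability $1/100$. Divide the first answer by the second and by $(1+w/q)^{dN}$. With probability at least $3/4$ the result is a relative $\eps$-approximation to $Z_H(\beta)$.
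\end{proof}

\end{document}
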